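\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\SSp}{SSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}

\title[Harish-Chandra pairs without representability]
{Harish-Chandra pairs for supergroup functors without representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

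\begin{document}

\begin{abstract}
Over a field of any characteristic, we prove that the group functors on superalgebras with nilpotent odd ideal which satisfy the Rim--Schlessinger condition form a category equivalent to that of Harish-Chandra pairs. No representability or finiteness is assumed. The same holds over any commutative ring, provided the odd tangent functor is exact. The result is applied to (a) representability, (b) group ind-superschemes and (c) supergroupoids. Examples show that none of the remaining assumptions can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much geometry must a supergroup have, if it is to be recovered from its even part and its Lie superalgebra? Many supergroups come to us only as functors. The automorphism supergroup of an affine superspace and the supergroup of polynomial loops in $GL(m|n)$ are typical; they are not superschemes, and they have infinitely many odd directions. They do retain one property of superschemes, namely compatibility with gluing along nilpotent thickenings. This is the \emph{homogeneity} of Schlessinger \cite{Schl} and Rim \cite{Rim}. We will show that this property is enough.

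The description of Lie supergroups by \emph{Harish-Chandra pairs} goes back to Kostant \cite{Kostant} and Koszul \cite{Koszul}. For algebraic affine supergroup schemes it was obtained by Carmeli and Fioresi \cite{CF} over an algebraically closed field of characteristic zero, and by Masuoka \cite[Theorem 29]{M} over any field of characteristic $\ne 2$. Section 3 of \cite{M} also proves an equivalence, outlined by Takeuchi, for super-cocommutative Hopf superalgebras, that is, for formal supergroups. Gavarini \cite{G} and Masuoka and Shibata \cite{MS1}, \cite{MS2} extended the affine theorem to commutative base rings, assuming among other things that the odd part of the Lie superalgebra is finite free. Masuoka and Zubkov \cite[Section 12]{MZ} extended it to locally algebraic group superschemes over a field of characteristic $\ne 2$. In all these algebraic results the supergroup is represented by a superscheme or a Hopf superalgebra, and the proof goes through a decomposition into the even part and an odd affine space; see \cite[Theorems 3.6, 4.5]{M0}. In the real analytic direction of functional analysis, infinite-dimensional locally convex Lie supergroups have been treated by Neeb and Salmasian \cite{NS} and by Sch\"utt \cite{Schuett}.

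In this paper we remove representability and finiteness altogether. Call a superalgebra \emph{bounded} if its odd elements generate a nilpotent ideal; finitely generated superalgebras and purely even ones are bounded. Our main result, Theorem \ref{thm:main}, is the following.

\medskip
\emph{Over an arbitrary field, $G \mapsto (G_{\ev}, \Lie G)$ is an equivalence from the category of all homogeneous group functors on bounded superalgebras to the category of Harish-Chandra pairs. Over an arbitrary commutative ring the same holds for those $G$ whose odd tangent functor is exact.}
\medskip

Here $\Lie G$ is the functor which assigns to a supermodule $M$ the tangent vectors of $G$ with coefficients in $M$. In the situations cited above it amounts to an ordinary Lie superalgebra; in general it also records, for example, a topology. The product decomposition is not available: it can fail over $\mathbb{Z}$ (Example \ref{ex:nonsplit}). We describe instead the points of $G$ in a Grassmann superalgebra by their Maurer--Cartan forms. This works in every characteristic, because the de Rham complex of an exterior algebra is a Koszul complex. The remaining points are then obtained as a filtered colimit.

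Several of the tools are borrowed. Constructing the functor of points first, and asking about representability afterwards, is Gavarini's idea \cite{G}. Our Lie theory of group functors is modelled on \cite[II, \S 4]{DG}. The derivation of the Maurer--Cartan equation with infinitesimal parameters is in the spirit of Kock \cite{Kock} and Breen--Messing \cite{BM}, and solving it order by order is standard in deformation theory.

The paper is organized as follows. Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:HCP} defines the pairs. The main theorem is proved in Sections \ref{sec:split} and \ref{sec:equiv}. In Section \ref{sec:ind} we obtain a representability criterion, recover the algebraic equivalences cited above, and classify the bounded group ind-superschemes over a field (Theorem \ref{thm:ind}). Section \ref{sec:groupoid} extends the equivalence to groupoids with purely even objects. Section \ref{sec:examples} shows that homogeneity, boundedness and, over a ring, exactness cannot be dropped. In particular, the pair of an unbounded group ind-superscheme determines its completion along the even part, but in general not the group itself.

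\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:conv}
We work over a non-zero commutative ring $\Bbbk$. Linear maps and derivations preserve parity. \emph{Superalgebras} are super-commutative, and their odd elements have square zero. The letter $R$ denotes a purely even one. For a superalgebra $B$ we set
$$ J_B = BB_1, \qquad \overline{B} = B/J_B, \qquad \SSp B = \Hom(B, -), $$
and we call $B$ \emph{bounded} if $J_B$ is nilpotent. Unless otherwise stated, superalgebras are bounded and functors on superalgebras are defined on the bounded ones. Algebras and modules belong to a fixed universe; functors may take values in a larger one, so that the colimits used below exist.

For a $B$-supermodule $K$, let $B \oplus K$ be the trivial square-zero extension. We write $D(M) = \Bbbk \oplus M$.

A \emph{graded superalgebra} is an algebra $A = \bigoplus_{p \ge 0}A^p$ of supermodules such that for homogeneous $a \in A^p$, $b \in A^r$,
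$$ ab = (-1)^{pr + |a||b|}\,ba, \qquad a^2 = 0 \ \text{ if $p + |a|$ is odd}. $$
Let $E_B(K)$ be the free graded superalgebra over $B$ on $K$ placed in degree $1$, and let $E = E_{\Bbbk}$. Thus $E^p(M)$ is the exterior power if $M$ is even, and the symmetric power if $M$ is odd. If $d : B \to \Omega^1_B$ is the universal $\Bbbk$-derivation, then $\Omega_B = E_B(\Omega^1_B)$, with the usual extension of $d$, is the de Rham complex of $B$.

\subsection{}\label{subsec:split}
For an odd projective module $W$ and $n \ge 1$, let $\wedge_n(W)$ be the exterior algebra $\wedge(W)$ divided by its components of degree $> n$. A finite tensor product of such superalgebras is called \emph{Grassmann}. A superalgebra $\Lambda = R \otimes \Lambda'$ with $\Lambda'$ Grassmann is called \emph{split}. Maps between split superalgebras are arbitrary superalgebra maps.

We give $R$ \emph{weight} $0$ and the modules $W$ weight $1$. This grades $\Lambda$ and $\Omega_{\Lambda}$, and $d$ preserves weights. The components of weight $m$ are written $\Lambda(m)$ and $\Omega_{\Lambda}(m)$. Note that $\Lambda(m)$ has the parity of $m$, that $J_{\Lambda}^m = \bigoplus_{j \ge m}\Lambda(j)$, and that each $\Omega^p_{\Lambda}$ has only finitely many weights.

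\begin{lemma}\label{lem:Poincare}
For $m > 0$ the complex $\Omega_{\Lambda}(m)$ is $\Bbbk$-linearly contractible. So is the component of weight $m$ of $\Omega_{\Lambda/R} = R \otimes \Omega_{\Lambda'}$.
\end{lemma}
\begin{proof}
For $\wedge(W)$, the component of weight $m$ is the Koszul complex
$$ 0 \to \wedge^m W \to \wedge^{m-1}W \otimes S^1W \to \dots \to S^mW \to 0. $$
It is a bounded exact complex of projective modules, and hence is contractible. To pass to $\wedge_n(W)$ one divides by the terms of degree $< m-n$ and by their image under $d$; this preserves contractibility. Finally, the de Rham complex of a tensor product is the tensor product of the de Rham complexes, and every summand of positive weight has a contractible factor.
\end{proof}

These complexes therefore stay exact under every additive functor.

\subsection{}\label{subsec:homog}
A set-valued functor $X$ on superalgebras is \emph{homogeneous} if
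$$ X(B' \times_B B'') \to X(B') \times_{X(B)} X(B'') $$
is bijective whenever $B'' \to B$ is surjective with nilpotent kernel. The same definition applies to functors $F$ on purely even algebras. We extend such an $F$ to superalgebras by $F(B) = F(B_0)$; it remains homogeneous.

\begin{example}\label{ex:homog}
The spectrum of $B' \times_B B''$ is the pushout of the three spectra, so superschemes are homogeneous. Products and filtered colimits of homogeneous functors are homogeneous; this covers ind-superschemes. Over a field the pushout is preserved by the product with any superscheme $X$. Hence $\Aut(X)$, and the functor of maps from $X$ to a group superscheme, are homogeneous.
\end{example}

Let $G$ be a homogeneous group functor. Its restriction to purely even algebras is denoted by $G_{\ev}$. Define $\g = \Lie G$ by
$$ \g(M) = \Ker\big(G(D(M)) \to G(\Bbbk)\big). $$

\begin{lemma}\label{lem:tangent}
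(1) $\g$ is an additive, left exact functor to abelian groups.

(2) If $I \subset B$ is an ideal of square zero, then $D(I) \to B$ identifies $\g(I)$ with the kernel of $G(B) \to G(B/I)$.
\end{lemma}
\begin{proof}
Part 2 follows from $D(I) = \Bbbk \times_{B/I} B$. Since $D(M \oplus N) = D(M) \times_{\Bbbk} D(N)$, the functor $\g$ preserves finite products. The addition of $M$ thus induces a group map $\g(M) \times \g(M) \to \g(M)$ which is the identity on each factor. Hence it is the group law, $\g(M)$ is abelian, and $\g$ is additive. Left exactness is Part 2 for $B = D(M)$.
\end{proof}

In particular $G(B \oplus K) = G(B) \ltimes \g(K)$. Conjugation defines an action $\Ad$ of $G(B)$ on $\g(K)$, natural in $(B,K)$. By naturality, $g$ acts trivially on $\g(K)$ if it becomes $1$ modulo an ideal annihilating $K$. For $K = I$ as in Part 2, the sum map $B \oplus I \to B$ shows that $\Ad$ is conjugation in $G(B)$.

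\begin{lemma}\label{lem:lift}
If $\Lambda$ is split and $m \ge 1$, then $G(\Lambda/J_{\Lambda}^{m+1}) \to G(\Lambda/J_{\Lambda}^m)$ is surjective, with kernel $\g(\Lambda(m))$.
\end{lemma}
\begin{proof}
Set $B = \Lambda/J_{\Lambda}^{m+1}$, $I = \Lambda(m)$ and $C = B/I$. Let $K$ be $\Omega^1_{\Lambda/R}$ divided by its components of weight $> m$; this is a $C$-supermodule. By Lemma \ref{lem:Poincare} the derivation $d : B \to K$ maps $I$ isomorphically onto a submodule which is a $\Bbbk$-direct summand. The map $b \mapsto (b \bmod I,\, db)$ therefore gives
$$ B = C \times_{C \oplus K/dI} (C \oplus K). $$
The map $G(C) \ltimes \g(K) \to G(C) \ltimes \g(K/dI)$ is surjective, because $K \to K/dI$ has a $\Bbbk$-linear section. By homogeneity $G(B) \to G(C)$ is surjective. Its kernel is given by Lemma \ref{lem:tangent}(2).
\end{proof}

\begin{definition}\label{def:SGF}
We say that $G$ is \emph{odd-smooth} if the restriction $\g_1$ of $\g$ to odd modules is exact. We let $\mathsf{SGF}$ denote the category of odd-smooth homogeneous group functors.
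\end{definition}

\emph{Over a field every homogeneous group functor is odd-smooth}, since every additive functor is then exact. For a group superscheme over a ring, the condition says that the odd cotangent module at $1$ is projective.

\begin{lemma}\label{lem:generation}
Let $G \in \mathsf{SGF}$ act from the right on a homogeneous functor $Y$, simply transitively on each non-empty $Y(B)$. Then every element of $Y(B)$ has the form $y_0\,\varphi_1(g_1)\cdots\varphi_r(g_r)$, where $y_0$ comes from $Y(B_0)$, each $\varphi_i : \Lambda_i \to B$ has Grassmann domain, and $g_i \in G(\Lambda_i)$.
\end{lemma}
\begin{proof}
For odd $m$ consider the subalgebra $B^{(m)} = B_0 \oplus B_1^m$. We have $B^{(1)} = B$, and $B^{(m)} = B_0$ for large $m$. With $N = B_1^m/B_1^{m+2}$ we have a surjection $B^{(m)} \to \overline{B} \oplus N$, and
$$ B^{(m+2)} = \overline{B} \times_{\overline{B} \oplus N} B^{(m)}. $$
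The image of $y \in Y(B^{(m)})$ in $Y(\overline{B} \oplus N)$ is $\overline{y}x$, with $\overline{y} \in Y(\overline{B})$ and $x \in \g(N)$. Choose a surjection $W \to B_1^m$ with $W$ free, and extend it to $\varphi : \wedge_n(W) \to B^{(m)}$ for large $n$. Lift $x$ to $\g(W)$ by odd-smoothness, and then to $g \in G(\wedge_n(W))$ by Lemma \ref{lem:lift}. By homogeneity $y\varphi(g)^{-1}$ comes from $Y(B^{(m+2)})$. Now iterate.
\end{proof}

\section{Lie functors and Harish-Chandra pairs}\label{sec:HCP}

\subsection{}\label{subsec:Lie}
A map induced by a linear map is denoted by the same symbol. We suppress canonical maps such as super-symmetries and multiplications.

\begin{definition}\label{def:Lie}
A \emph{Lie functor} is an additive, left exact functor $\g$ from supermodules to abelian groups, equipped with natural maps
$$ [\ ,\ ] : \g(M) \times \g(N) \to \g(M \otimes N), \qquad q : \g(M) \to \g(E^2M), $$
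the first of which is biadditive, such that for $x, x' \in \g(M)$, $y \in \g(N)$, $z \in \g(P)$,
\begin{itemize}
\item[(L1)] $[x,y] = -[y,x]$ in $\g(M \otimes N)$,
\item[(L2)] $[[x,y],z] = [x,[y,z]] - [y,[x,z]]$ in $\g(M \otimes N \otimes P)$,
\item[(L3)] $q(x+x') = q(x) + q(x') + [x,x']$ in $\g(E^2M)$,
\item[(L4)] $[q(x),y] = [x,[x,y]]$ in $\g(E^2M \otimes N)$,
\item[(L5)] $[q(x),x] = 0$ in $\g(E^3M)$.
\end{itemize}
We let $\Aut(\g)(B)$ be the group of those natural automorphisms of $\g$, restricted to $B$-supermodules, which preserve the brackets into $\g(K \otimes_B K')$ and the maps $q$ into $\g(E_B^2K)$. By restriction of scalars this is a group functor in $B$.
\end{definition}

If $A$ is a graded superalgebra, then $\g(A) := \bigoplus_p \g(A^p)$ is a graded Lie ring with a map $q : \g(A^1) \to \g(A^2)$. Naturality gives $q(-x) = q(x)$, whence $[x,x] = 2q(x)$. So $q$ is redundant if $2$ is invertible. For a derivation $d$ of $A$ of degree $1$ we have
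\begin{equation}\label{dq}
dq(x) = [dx,x], \qquad x \in \g(A^1).
\end{equation}
Indeed, (L3) and naturality for the diagonal $M \to M \oplus M$ show that the map
$$ E^2M \to M \otimes M, \qquad mn \mapsto m \otimes n - (-1)^{|m||n|}n \otimes m $$
takes $q(x)$ to $[x,x]$. It remains to set $M = A^1$, to apply $d \otimes 1$ and to multiply.

\begin{prop}\label{prop:Lie}
For a homogeneous group functor $G$, the functor $\g = \Lie G$ is naturally a Lie functor, and $\Ad$ is a morphism $G \to \Aut(\g)$. For every $D(M)$-supermodule $K$ we have
\begin{equation}\label{ad}
\Ad(x)z = z + [x,z], \qquad x \in \g(M),\ z \in \g(K).
\end{equation}
\end{prop}
\begin{proof}
In $G(D(M) \otimes D(N))$, elements $x \in \g(M)$ and $y \in \g(N)$ commute modulo the ideal $M \otimes N$. Define $[x,y] = xyx^{-1}y^{-1} \in \g(M \otimes N)$. As $M$ and $N$ annihilate this ideal, $[x,y]$ commutes with $\g(M)$ and $\g(N)$. Hence the bracket is biadditive, and (L1) is clear. The map $D(M) \otimes D(K) \to D(M) \oplus K$ gives \eqref{ad}. Letting the commutator act on $\g(D(M) \otimes D(N) \otimes P)$ and using \eqref{ad}, we obtain (L2).

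For a graded superalgebra $A$ with $A^0$ bounded, set
$$ A\langle r \rangle = \bigoplus_p \wedge^p(\Bbbk^r) \otimes A^p, $$
with componentwise product and with the parity of $A$. This is a superalgebra. For $\eta, \eta' \in \Bbbk^r$ the submodules $\eta A^1$ and $\eta\eta' A^2$ have square zero. So $x \in \g(A^1)$ and $z \in \g(A^2)$ give elements $x_{\eta}$ and $z_{\eta\eta'}$ of $G(A\langle r \rangle)$. Take $A = E(M)$, and let $\eta, \eta'$ be the standard basis of $\Bbbk^2$. By additivity of $\g$, the elements $x_{\eta}x_{\eta'}$ and $x_{\eta+\eta'}$ agree modulo $\eta\eta'A^2$. We may thus define $q(x)$ by
\begin{equation}\label{defq}
x_{\eta}\,x_{\eta'} = x_{\eta+\eta'}\; q(x)_{\eta\eta'}.
\end{equation}
By naturality this holds for all $A$, $r$, $\eta$ and $\eta'$.

Now (L3) follows from
$$ (x+x')_{\eta}(x+x')_{\eta'} = x_{\eta}x_{\eta'}\; x'_{\eta}x'_{\eta'}\; [x',x]_{\eta\eta'}, $$
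since $[x',x] = [x,x']$ in $\g(E^2M)$. For (L4), let both sides of \eqref{defq} act on $y \in \g(N) \subset \g(E(M)\langle 2\rangle \otimes N)$, and compare the coefficients of $\eta\eta'$. For (L5), compute $x_{\eta}x_{\eta'}x_{\eta''}$ in $G(E(M)\langle 3 \rangle)$ by \eqref{defq}. With $\theta = \eta\eta' + \eta\eta'' + \eta'\eta''$, the two bracketings give
$$ x_{\eta+\eta'+\eta''}\; q(x)_{\theta}\; [q(x),x]_{\eta\eta'\eta''} \qquad \text{and} \qquad x_{\eta+\eta'+\eta''}\; q(x)_{\theta}. $$
Finally, conjugate by $g \in G(B)$ the commutator in $G((B \oplus K) \otimes_B (B \oplus K'))$, and the equation \eqref{defq} in $G(E_B(K)\langle 2 \rangle)$. This shows that $\Ad(g)$ preserves the two operations.
\end{proof}

\subsection{}\label{subsec:HCP}
If $\g$ is a Lie functor, then so is its subfunctor $M \mapsto \g(M_0)$.

\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair} $(F,\g)$ consists of a homogeneous group functor $F$ on purely even algebras and a Lie functor $\g$ whose restriction $\g_1$ to odd modules is exact. It is equipped with an identification of the Lie functor $\Lie F$ with $M \mapsto \g(M_0)$, and with a morphism of group functors $\Ad : F \to \Aut(\g)$, such that
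\begin{itemize}
\item[(a)] $\Ad$ extends the adjoint action of $F$ on $\Lie F$, and
\item[(b)] \eqref{ad} holds for $x \in (\Lie F)(M)$ and $z \in \g(K)$.
\end{itemize}
A \emph{morphism} $(F,\g) \to (F',\g')$ consists of a morphism of group functors $v : F \to F'$ and a $v$-equivariant morphism of Lie functors $w : \g \to \g'$ extending $\Lie v$. We denote the resulting category by $\mathsf{HCP}$.
\end{definition}

By Proposition \ref{prop:Lie} we have a functor
$$ \Phi : \mathsf{SGF} \to \mathsf{HCP}, \qquad G \mapsto (G_{\ev}, \Lie G). $$

To compare with the usual definition, recall from \cite{G}, \cite{MS2} that a Lie superalgebra $L$ over $\Bbbk$ is required to satisfy $[u,u] = 0$ for even $u$ and $[[v,v],v] = 0$ for odd $v$. A \emph{$2$-operation} on $L$ is a quadratic map $v \mapsto v^{\langle 2 \rangle}$, $L_1 \to L_0$, whose polar form is the bracket and which satisfies $[v^{\langle 2 \rangle},z] = [v,[v,z]]$.

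\begin{lemma}\label{lem:classical}
Let $L$ be a flat supermodule. The structures of Lie functor on $M \mapsto (M \otimes L)_0$ correspond bijectively to the structures of Lie superalgebra with $2$-operation on $L$. The correspondence is given by
$$ [m \otimes u, n \otimes v] = (-1)^{|u||v|}\, m \otimes n \otimes [u,v], $$
together with $q(m \otimes u) = 0$ for even $u$, and $q(m \otimes v) = -m^2 \otimes v^{\langle 2 \rangle}$ for odd $v$.
\end{lemma}
\begin{proof}
A Lie functor gives the structure on $L$ by evaluation on free supermodules of rank one, and it is recovered from that structure by naturality and (L3). Conversely, define the bracket as above, and extend $q$ to sums by (L3). This respects the defining relations of $M \otimes L$, because $[u,u] = 0$ for even $u$ and the $2$-operation is quadratic with polar form the bracket. So (L1)--(L3) hold. By (L2) and (L3), the difference of the two sides of (L4) is additive in $x$. Given (L4), so is $[q(x),x]$. It thus suffices to check (L4) and (L5) for $x = m \otimes v$. They are trivial for even $v$. For odd $v$ they read $[v^{\langle 2 \rangle},z] = [v,[v,z]]$ and $[v^{\langle 2 \rangle},v] = 0$, which hold in $L$.
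\end{proof}

\section{Points in split superalgebras}\label{sec:split}

\subsection{}\label{subsec:Gamma}
Fix $(F,\g) \in \mathsf{HCP}$. For $\omega \in \g(\Omega^1_B)$ and a differential graded $\Omega_B$-module $K$, we have the operator $\nabla_{\omega} = d + [\omega,-]$ on $\g(K) = \bigoplus_p \g(K^p)$. Let $\mathcal{D}(B)$ be the set of those $(\alpha,\omega) \in \Aut(\g)(B) \times \g(\Omega^1_B)$ which satisfy
\begin{equation}\label{MC}
d\omega + q(\omega) = 0, \qquad \alpha^{-1}d\alpha = \nabla_{\omega} \ \text{ on every such } \g(K).
\end{equation}
A solution of the first equation is called a \emph{Maurer--Cartan form}.

The set $\mathcal{D}(B)$ is a group under
\begin{equation}\label{product}
(\alpha,\omega)(\beta,\omega') = (\alpha\beta,\ \beta^{-1}\omega + \omega'), \qquad (\alpha,\omega)^{-1} = (\alpha^{-1}, -\alpha\omega).
\end{equation}
Indeed, the second equation of \eqref{MC} is preserved because automorphisms preserve brackets. As for the first, $\zeta = \beta^{-1}\omega$ satisfies $d\zeta + [\omega',\zeta] = \beta^{-1}d\omega = -q(\zeta)$, so that $\zeta + \omega'$ is Maurer--Cartan by (L3). Also $d(\alpha\omega) = \alpha(d\omega + [\omega,\omega]) = q(\alpha\omega)$, so that $-\alpha\omega$ is Maurer--Cartan. Clearly $\mathcal{D}(B)$ is functorial in $B$.

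Let $H$ be either $F$, or an object $G \in \mathsf{SGF}$ with $\Phi(G) = (F,\g)$. Let $\tau = 1 + d : B \to B \oplus \Omega^1_B$. For $h \in H(B)$ define $\omega_h \in \g(\Omega^1_B)$ by
$$ \tau(h) = h\,\omega_h. $$

\begin{lemma}\label{lem:MC}
$h \mapsto (\Ad h, \omega_h)$ is a morphism of group functors $H \to \mathcal{D}$.
\end{lemma}
\begin{proof}
The product rule follows from $\tau(hh') = \tau(h)\tau(h')$. Write $\omega = \omega_h$. The superalgebra $\Omega_B\langle 2 \rangle$ has the automorphisms
$$ \tau_{\eta}(\theta \otimes a) = \theta \otimes a + \eta\theta \otimes da, $$
and $\tau_{\eta}\tau_{\eta'} = \tau_{\eta+\eta'}$ because $d^2 = 0$. Applying this to $h$, with the notation of \eqref{defq}, we get
$$ h\,\omega_{\eta+\eta'} = \tau_{\eta}(h\,\omega_{\eta'}) = h\,\omega_{\eta}\,\omega_{\eta'}\,(d\omega)_{\eta\eta'}. $$
Thus $d\omega + q(\omega) = 0$. Next, $1 + d : K^p \to K^p \oplus K^{p+1}$ is linear over $\tau$. For $y \in \g(K^p)$, naturality of $\Ad$ and \eqref{ad} therefore give
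$$ (1+d)\Ad(h)y = \Ad(h\omega)(y + dy) = \Ad(h)\big(y + dy + [\omega,y]\big). $$
This is the second equation of \eqref{MC}.
\end{proof}

Define a group functor by
$$ \Gamma(B) = F(\overline{B}) \times_{\mathcal{D}(\overline{B})} \mathcal{D}(B), $$
and write its elements as $\gamma = (\overline{\gamma}, \alpha(\gamma), \omega(\gamma))$. Then $\Gamma(R) = F(R)$ for purely even $R$, and Lemma \ref{lem:MC} gives a morphism
\begin{equation}\label{kappa}
H \to \Gamma, \qquad h \mapsto (\overline{h}, \Ad h, \omega_h).
\end{equation}

\subsection{}\label{subsec:filtration}
Let $\Lambda$ be split, with $\overline{\Lambda} = R$ and $J = J_{\Lambda}$. Let $\Gamma^1(\Lambda)$ be the kernel of $\Gamma(\Lambda) \to F(R)$, so that $\Gamma(\Lambda) = F(R) \ltimes \Gamma^1(\Lambda)$. We say that an element \emph{has weight $\ge m$} if its components of smaller weight vanish.

\begin{prop}\label{prop:flat}
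$\gamma \mapsto \omega(\gamma)$ is a bijection from $\Gamma^1(\Lambda)$ onto the set of Maurer--Cartan forms of weight $\ge 1$ in $\g(\Omega^1_{\Lambda})$.
\end{prop}
\begin{proof}
Let $\omega$ be such a form, and set $\nabla = \nabla_{\omega}$. By (L4), $\nabla^2 = [d\omega + q(\omega), -] = 0$.

We claim that for each $y \in \g(M)$ there is a unique $\widetilde{y} \in \g(\Lambda \otimes M)$ such that $\nabla\widetilde{y} = 0$ and $\widetilde{y} - y$ has weight $\ge 1$. Indeed, $\nabla y = [\omega,y]$ has weight $\ge 1$. If $\nabla y'$ has weight $\ge j \ge 1$, then its component of weight $j$ is $d$-closed, as $\nabla^2 = 0$. By Lemma \ref{lem:Poincare} it equals $dz$ with $z$ of weight $j$, and $\nabla(y'-z)$ has weight $\ge j+1$. This process ends after finitely many steps. The lowest component of the difference of two solutions is $d$-closed, of degree $0$ and of positive weight, and hence is zero. This proves the claim.

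The map $y \mapsto \widetilde{y}$ is additive and natural in $M$. By (L2), $\nabla[\widetilde{y},\widetilde{z}] = 0$. By \eqref{dq} and (L4), applied in $\g(\Omega_{\Lambda} \otimes E(M))$, we have $\nabla q(\widetilde{y}) = [\nabla\widetilde{y},\widetilde{y}] = 0$. Uniqueness shows that $y \mapsto \widetilde{y}$ preserves the bracket and $q$.

For a $\Lambda$-supermodule $K$ with structure map $\mu : \Lambda \otimes K \to K$, define $\beta y = \mu(\widetilde{y})$. This is a natural endomorphism preserving both operations. By left exactness $\beta - 1$ maps $\g(K)$ into $\g(JK)$. Hence it is nilpotent, and $\beta$ is an element of $\Aut(\g)(\Lambda)$ which becomes $1$ over $R$. If $K$ is a differential graded $\Omega_{\Lambda}$-module, the Leibniz rule $d\mu = \mu(d \otimes 1) + \mu(1 \otimes d)$ gives
$$ d\beta y = -[\omega,\beta y] + \beta\, dy. $$
Thus $(1,\beta^{-1},\omega) \in \Gamma^1(\Lambda)$.

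Conversely, suppose $(1,\alpha,\omega) \in \Gamma^1(\Lambda)$. For $y \in \g(M)$, regarded in $\g(\Lambda \otimes M)$, we have $\nabla\alpha^{-1}y = \alpha^{-1}dy = 0$. So $\alpha^{-1}y = \widetilde{y}$, and naturality with respect to $\mu$ gives $\alpha^{-1} = \beta$.
\end{proof}

By \eqref{product} it follows that an element $\gamma \in \Gamma(\Lambda)$ is determined by $\overline{\gamma}$ and $\omega(\gamma)$.

Let $\Gamma^m(\Lambda)$ consist of those $\gamma \in \Gamma^1(\Lambda)$ for which $\omega(\gamma)$ has weight $\ge m$. It is trivial for large $m$. For such $\gamma$, the element $q(\omega(\gamma))$ has weight $\ge 2m$, so the component of weight $m$ of $\omega(\gamma)$ is closed. It equals $d\sigma_m(\gamma)$ for a unique
$$ \sigma_m(\gamma) \in \g(\Lambda(m)). $$

\begin{prop}\label{prop:leading}
(1) $\Gamma^m(\Lambda)$ is a subgroup, and $\sigma_m$ is a surjective group map onto $\g(\Lambda(m))$ with kernel $\Gamma^{m+1}(\Lambda)$.

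(2) $F(\Lambda) \to \Gamma(\Lambda)$ is injective. The image of $F(\Lambda) \cap \Gamma^m(\Lambda)$ under $\sigma_m$ is $\g(\Lambda(m))$ if $m$ is even, and is $0$ if $m$ is odd.

(3) If $(F,\g) = \Phi(G)$, then $G(\Lambda) \to \Gamma(\Lambda)$ is bijective.
\end{prop}
\begin{proof}
(1) For $\gamma \in \Gamma^1(\Lambda)$, the operator $\alpha(\gamma) - 1$ maps $\g(K)$ into $\g(JK)$, and so raises weights on $\g(\Omega^1_{\Lambda})$. By \eqref{product} this gives everything but surjectivity.

Let $x \in \g(\Lambda(m))$, and start with $\omega = dx$. Its curvature $\Theta = d\omega + q(\omega)$ has weight $> m$. Suppose in general that $\omega$ has weight $\ge 1$ and $\Theta$ has weight $\ge j > m$. By \eqref{dq} and (L5),
$$ d\Theta = [d\omega,\omega] = [\Theta,\omega]. $$
So the component of weight $j$ of $\Theta$ is closed, and equals $d\zeta$ with $\zeta$ of weight $j$. The curvature of $\omega - \zeta$ has weight $\ge j+1$. After finitely many steps we reach a Maurer--Cartan form with leading term $dx$, and Proposition \ref{prop:flat} applies.

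(2), (3) Let $H$ be $F$ or $G$, and let $H^m$ be the kernel of $H(\Lambda) \to H(\Lambda/J^m)$. By Lemma \ref{lem:lift}, $H^m/H^{m+1} = (\Lie H)(\Lambda(m))$. Let $h \in H^m$ have class $x$. Divide $\Lambda \oplus \Omega^1_{\Lambda}$ by its components of weight $> m$. The component of weight $m$ then has square zero, and $\tau(h)$ becomes $x + dx$. Hence $\omega_h \equiv dx$ modulo weights $> m$. Thus \eqref{kappa} maps $H^m$ into $\Gamma^m(\Lambda)$, and induces on the successive quotients the inclusions $(\Lie H)(\Lambda(m)) \subset \g(\Lambda(m))$. It also induces the identity of $F(R)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:functorial}
A morphism $(v,w) : (F,\g) \to (F',\g')$ induces group maps $\Gamma(\Lambda) \to \Gamma'(\Lambda)$, $\gamma \mapsto \gamma'$, natural in split $\Lambda$, such that $\overline{\gamma'} = v(\overline{\gamma})$ and $\omega(\gamma') = w\,\omega(\gamma)$.
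\end{lemma}
\begin{proof}
These two conditions, together with $w\alpha(\gamma) = \alpha(\gamma')w$, define a subgroup functor of $\Gamma \times \Gamma'$. Over $\Lambda$ its projection to $\Gamma(\Lambda)$ is injective. The image contains $F(R)$. It also contains $\Gamma^1(\Lambda)$, because $w$ preserves Maurer--Cartan forms and commutes with $y \mapsto \widetilde{y}$. So this subgroup is the graph of the desired map.
\end{proof}

\section{The category equivalence}\label{sec:equiv}

\subsection{}\label{subsec:index}
Keep $(F,\g)$ and $\Gamma$ as above. We wish to extend $\Gamma$ from split superalgebras to a homogeneous functor.

Let $\mathcal{I}$ be the following category. Its objects are the pairs $(\Lambda,\gamma)$ with $\Lambda$ Grassmann and $\gamma \in \Gamma^1(\Lambda)$. An arrow $(\Lambda'',\gamma'') \to (\Lambda,\gamma)$ is a superalgebra map $c : \Lambda'' \to \Lambda$ such that
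$$ \gamma = f_c\; c(\gamma'') \quad \text{for some } f_c \in F(\Lambda). $$
The element $f_c$ is unique by Proposition \ref{prop:leading}(2). In the next three lemmas $\Lambda'$ is split, and $J' = J_{\Lambda'}$.

\begin{lemma}\label{lem:difference}
Let $(\Lambda,\gamma) \in \mathcal{I}$, and let $a, b : \Lambda \to \Lambda'$ satisfy $(a-b)\Lambda(1) \subset J'^m$, where $m \ge 1$. Let $\delta : \Lambda(1) \to \Lambda'(m)$ be the component of weight $m$ of $a-b$. Then $(a-b)\Lambda(j) \subset J'^{m+j-1}$, and
$$ a(\gamma)b(\gamma)^{-1} \in \Gamma^m(\Lambda'), \qquad \sigma_m\big(a(\gamma)b(\gamma)^{-1}\big) = \delta(\sigma_1\gamma). $$
\end{lemma}
\begin{proof}
The module $\Omega_{\Lambda}(j)$ is spanned by products of $j$ elements of $\Lambda(1) \cup d\Lambda(1)$. Both $a$ and $b$ send each factor to weight $\ge 1$, and they agree on it modulo weights $\ge m$. So $a-b$ sends $\Omega_{\Lambda}(j)$ to weight $\ge m+j-1$. Hence $(a-b)\omega(\gamma) \equiv d\delta(\sigma_1\gamma)$ modulo weights $> m$. By \eqref{product}, the form of $a(\gamma)b(\gamma)^{-1}$ is obtained from $(a-b)\omega(\gamma)$ by applying $\alpha(b(\gamma))$, which does not change the leading term.
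\end{proof}

Call a class $\mathcal{W}$ of odd projective modules \emph{sufficient} if every element of every $\g_1(M)$ comes from $\g(W)$ along some linear map $W \to M$ with $W \in \mathcal{W}$. Since $\g_1$ is exact, the class of all odd projective modules is sufficient.

\begin{lemma}\label{lem:cover}
Every $\gamma' \in \Gamma^m(\Lambda')$ has the form $f\varphi(\gamma)$, where $f \in F(\Lambda')$, $(\Lambda,\gamma) \in \mathcal{I}$, and $\varphi : \Lambda \to \Lambda'$ maps $\Lambda(1)$ into $J'^m$. Given a sufficient class $\mathcal{W}$, we may take for $\Lambda$ a tensor product of superalgebras $\wedge_n(W)$ with $W \in \mathcal{W}$.
\end{lemma}
\begin{proof}
We use descending induction on $m$. For large $m$ take $\Lambda = \Bbbk$. If $m$ is even, then $\Gamma^m(\Lambda') \subset F(\Lambda')\Gamma^{m+1}(\Lambda')$ by Proposition \ref{prop:leading}.

Suppose that $m$ is odd. Write $\sigma_m(\gamma') = \varphi_1(x)$ with $W \in \mathcal{W}$, $x \in \g(W)$ and $\varphi_1 : W \to \Lambda'(m)$. Extend $\varphi_1$ to $\Lambda_1 = \wedge_n(W)$ for large $n$, and choose $\gamma_1 \in \Gamma^1(\Lambda_1)$ with $\sigma_1\gamma_1 = x$. Lemma \ref{lem:difference}, with $b$ the augmentation, shows that $\gamma'\varphi_1(\gamma_1)^{-1} \in \Gamma^{m+1}(\Lambda')$. By induction this element is $f\varphi_2(\gamma_2)$ with $\gamma_2 \in \Gamma^1(\Lambda_2)$. Take $\Lambda = \Lambda_2 \otimes \Lambda_1$, $\gamma = \gamma_2\gamma_1$ and $\varphi = (\varphi_2,\varphi_1)$.
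\end{proof}

\begin{lemma}\label{lem:equalize}
Let $(\Lambda,\gamma) \in \mathcal{I}$, and let $a,b : \Lambda \to \Lambda'$ satisfy $a(\gamma) \in F(\Lambda')b(\gamma)$. Then there is an arrow $c : (\Lambda'',\gamma'') \to (\Lambda,\gamma)$ with $ac = bc$.
\end{lemma}
\begin{proof}
Suppose $(a-b)\Lambda(1) \subset J'^m$ with $m$ odd; this holds for $m = 1$. We will find an arrow $c$ such that $(ac-bc)\Lambda''(1) \subset J'^{m+2}$. The hypothesis is inherited by $ac$, $bc$ and $\gamma''$, and $J'$ is nilpotent, so the lemma will follow by iteration.

By Lemma \ref{lem:difference} and Proposition \ref{prop:leading}(2), we have $\delta(\sigma_1\gamma) = 0$. Since $\g_1$ is exact, $\sigma_1\gamma = c_1(x)$ for some projective $W$, some $x \in \g(W)$ and some $c_1 : W \to \Ker\delta$. Extend $c_1$ to $\Lambda_1 = \wedge_n(W) \to \Lambda$ for large $n$, and choose $\gamma_1 \in \Gamma^1(\Lambda_1)$ with $\sigma_1\gamma_1 = x$. Then $\gamma\, c_1(\gamma_1)^{-1} \in \Gamma^2(\Lambda)$. By Lemma \ref{lem:cover} this element is $fc_2(\gamma_2)$, where $c_2 : \Lambda_2 \to \Lambda$ maps $\Lambda_2(1)$ into $J_{\Lambda}^2$, and hence by parity into $J_{\Lambda}^3$. Therefore
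$$ c = (c_2,c_1) : (\Lambda_2 \otimes \Lambda_1,\ \gamma_2\gamma_1) \to (\Lambda,\gamma) $$
is an arrow. The map $a-b$ sends $\Ker\delta$ into $J'^{m+2}$ by parity, and it sends $J_{\Lambda}^3$ into $J'^{m+2}$ by Lemma \ref{lem:difference}. So $c$ is as required.
\end{proof}

It follows that $\mathcal{I}$ is cofiltered. Indeed, it contains $(\Bbbk,1)$. Two objects $(\Lambda_i,\gamma_i)$ receive arrows from $(\Lambda_1 \otimes \Lambda_2, \gamma_1\gamma_2)$, given by the augmentations. Parallel arrows are equalized by Lemma \ref{lem:equalize}.

\subsection{}\label{subsec:Psi}
Define $\Psi = \Psi(F,\g)$ to be the filtered colimit
\begin{equation}\label{colim}
\Psi = \varinjlim_{(\Lambda,\gamma) \in \mathcal{I}^{\mathrm{op}}} F \times \SSp\Lambda,
\end{equation}
where an arrow $c$ acts by $(f,\varphi) \mapsto (f\varphi(f_c), \varphi c)$. This is a homogeneous functor. The maps $(f,\varphi) \mapsto f\varphi(\gamma)$ define a morphism $u : \Psi \to \Gamma$.

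\begin{prop}\label{prop:group}
The morphism $u$ is bijective on split superalgebras. There is a unique structure of group functor on $\Psi$ for which $u$ preserves products.
\end{prop}
\begin{proof}
Surjectivity on a split $\Lambda'$ follows from Lemma \ref{lem:cover}. Two elements of $\Psi(\Lambda')$ may be represented as $(f,a)$ and $(f',b)$ at a common index $(\Lambda,\gamma)$. If $fa(\gamma) = f'b(\gamma)$, then by Lemma \ref{lem:equalize} we may change the index so that $a = b$. Proposition \ref{prop:leading}(2) then gives $f = f'$.

Call a functor \emph{split-presented} if it is a colimit of functors $\SSp\Lambda$ with $\Lambda$ split. By Yoneda's Lemma, a morphism from such a functor to an arbitrary one is the same as a morphism between their restrictions to split superalgebras. Finite products of split-presented functors are split-presented, since products commute with colimits in each variable and split superalgebras are closed under $\otimes$. Since $F(B) = F(B_0)$, the functor $F$ is the colimit of the $\SSp R$ over all pairs $(R,f)$ with $f \in F(R)$. So $F$, $\Psi$ and their finite products are split-presented. The group structure transported by $u$ on split superalgebras therefore extends uniquely to $\Psi$. The group axioms and the multiplicativity of $u$ extend with it.
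\end{proof}

The index $(\Bbbk,1)$ gives a morphism $F \to \Psi$ which identifies $F$ with $\Psi_{\ev}$. Left multiplication by $F$ is the obvious action on \eqref{colim}, since this is so on split superalgebras.

\begin{prop}\label{prop:PhiPsi}
We have $\Psi \in \mathsf{SGF}$ and $\Phi(\Psi) \simeq (F,\g)$.
\end{prop}
\begin{proof}
Set $\h = \Lie\Psi$. For odd $M$ and Grassmann $\Lambda$, the superalgebra maps $\Lambda \to D(M)$ are the linear maps from the projective module $\Lambda(1)$ to $M$. By \eqref{colim}, $\h_1$ therefore preserves surjections. So $\Psi$ is odd-smooth.

Let $K$ be a $B$-supermodule. The projection $B \oplus K \to K$ is a derivation, and so induces $\Omega^1_{B \oplus K} \to K$. For $g \in \Psi(B \oplus K)$, let $\lambda(g) \in \g(K)$ be the image of $\omega(ug)$. By \eqref{product},
$$ \lambda(gg') = \alpha(ug')^{-1}\lambda(g) + \lambda(g'). $$
Moreover $\lambda$ vanishes on $\Psi(B)$, and $\alpha(ux)$ acts trivially on $\g(K)$ for $x \in \h(K)$. So $\lambda$ restricts to an additive map $\iota : \h(K) \to \g(K)$. By naturality $\iota$ does not depend on $B$.

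Note that for any homogeneous group functor and any tangent vector $x$ with coefficients in $M$,
\begin{equation}\label{Euler}
\text{the map } \Omega^1_{D(M)} \to M \text{ takes } \omega_x \text{ to } x.
\end{equation}
Indeed, the corresponding map $D(M) \to D(M) \oplus M = D(M \oplus M)$ is induced by the diagonal. Hence $\iota$ is the identity of $\Lie F$ on even modules. On an odd projective module $W$ it is $\sigma_1u$, which is bijective because $D(W)$ is split. As $\h_1$ and $\g_1$ are exact, $\iota$ is an isomorphism.

For $g \in \Psi(B)$, evaluate $\lambda$ on $gxg^{-1}$ and on $\tau(g) = g\omega_g$. We obtain
$$ \iota\Ad(g) = \alpha(ug)\,\iota, \qquad \iota(\omega_g) = \omega(ug). $$
In particular $\iota$ is $F$-equivariant. Now $(\Ad g,\omega_g)$ satisfies \eqref{MC} for $\h$, and $(\alpha(ug),\omega(ug))$ satisfies it for $\g$. Comparing the two, with $K = \Omega_B \otimes N$, gives
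$$ \iota\, q(\omega_g) = q(\iota\omega_g), \qquad \iota[\omega_g,y] = [\iota\omega_g,\iota y], \quad y \in \h(N). $$
Take $B = D(M)$ and $g = x \in \h(M)$, and apply \eqref{Euler}. It follows that $\iota$ preserves $q$ and the bracket.
\end{proof}

\begin{theorem}\label{thm:main}
Over any commutative ring $\Bbbk$, the functor
$$ \Phi : \mathsf{SGF} \to \mathsf{HCP}, \qquad G \mapsto (G_{\ev}, \Lie G) $$
is an equivalence, with quasi-inverse given by \eqref{colim}. If $\Bbbk$ is a field, then $\mathsf{SGF}$ is the category of all homogeneous group functors on bounded superalgebras.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:PhiPsi}, $\Phi$ is essentially surjective.

Let $G \in \mathsf{SGF}$, and set $\Psi = \Psi(\Phi(G))$. By Propositions \ref{prop:leading}(3) and \ref{prop:group}, $\Psi$ and $G$ are isomorphic on split superalgebras. Since $\Psi$ and $\Psi \times \Psi$ are split-presented, this isomorphism extends to a morphism of group functors $\Psi \to G$. It is surjective by Lemma \ref{lem:generation}. On Lie functors it is bijective for even modules and for odd projective ones, and hence, by exactness, for all supermodules. An element in the kernel of $\Psi(B) \to G(B)$ is trivial modulo $J_B$. By Lemma \ref{lem:tangent}(2) it is then trivial modulo every power of $J_B$. Thus $\Psi \simeq G$, and in particular $G$ is split-presented.

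Let $G' \in \mathsf{SGF}$. A morphism $t : G \to G'$ satisfies $\overline{t(g)} = t(\overline{g})$ and $\omega_{t(g)} = (\Lie t)\omega_g$. So $\Phi(t)$ determines $t$ on split superalgebras, and hence everywhere. Conversely, a morphism $(v,w) : \Phi(G) \to \Phi(G')$ gives a morphism on split superalgebras by Lemma \ref{lem:functorial}. This extends to a morphism of group functors $t : G \to G'$, with $t_{\ev} = v$. The maps $\Lie t$ and $w$ agree on even modules. They agree on an odd projective $W$, as one sees by applying $\sigma_1$ over $D(W)$. By exactness $\Lie t = w$. So $\Phi$ is fully faithful.
\end{proof}

\section{Representability and group ind-superschemes}\label{sec:ind}

\subsection{}\label{subsec:rep}
Let $G \in \mathsf{SGF}$, and set $(F,\g) = \Phi(G)$. Given a sufficient class $\mathcal{W}$, let $\mathcal{I}_{\mathcal{W}} \subset \mathcal{I}$ be the full subcategory of the objects built from $\mathcal{W}$ as in Lemma \ref{lem:cover}. By that lemma, every object of $\mathcal{I}$ receives an arrow from $\mathcal{I}_{\mathcal{W}}$. Hence $\mathcal{I}_{\mathcal{W}}$ is cofiltered, and it may replace $\mathcal{I}$ in \eqref{colim}.

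Call a functor \emph{finitary} if it is the restriction of a functor on all superalgebras, bounded or not, which commutes with filtered colimits. The latter functor is then unique, since finitely presented superalgebras are bounded. For such functors nothing is lost by our restriction to bounded superalgebras.

\begin{prop}\label{prop:rep}
(1) $G$ is finitary if and only if $F$ is finitary and $\g_1 \simeq - \otimes V$ for a flat module $V$.

(2) Suppose $\g_1 \simeq \Hom(W,-)$ with $W$ finitely generated projective. Then $G \simeq F \times \SSp\wedge(W)$ as functors with left $F$-action. In particular, $G$ is a superscheme (resp., an affine superscheme) if and only if $F$ is a scheme (resp., an affine scheme).
\end{prop}
\begin{proof}
(1) If $G$ is finitary, then so is $F$, and $\g_1$ is exact and commutes with filtered colimits. The Eilenberg--Watts theorem gives $V$. Conversely, if $\g_1 \simeq - \otimes V$, then the finite free modules form a sufficient class. So \eqref{colim} is a filtered colimit of finitary functors.

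(2) Set $\Lambda = \wedge(W)$, and choose $\gamma \in \Gamma^1(\Lambda)$ such that $\sigma_1\gamma$ corresponds to the identity of $W$. It suffices to show that $(\Lambda,\gamma)$ is an initial object of $\mathcal{I}$. Let $(\Lambda',\gamma') \in \mathcal{I}$.

If $a, b$ are two arrows from $(\Lambda,\gamma)$ to $(\Lambda',\gamma')$, the leading term $\delta$ of $a-b$ on $W$ satisfies $\delta(\sigma_1\gamma) = 0$, as in Lemma \ref{lem:equalize}. Hence $\delta = 0$, and $a = b$.

For existence, suppose that $m$ is odd and that $b : \Lambda \to \Lambda'$ satisfies $\gamma'b(\gamma)^{-1} = f\gamma_m$ with $f \in F(\Lambda')$, $\gamma_m \in \Gamma^m(\Lambda')$. This holds for $m = 1$ with $b$ the augmentation. Choose $\delta : W \to \Lambda'(m)$ with $\delta(\sigma_1\gamma) = \sigma_m\gamma_m$, and define $a$ by $a = b + \delta$ on $W$. By Lemma \ref{lem:difference},
$$ \gamma'a(\gamma)^{-1} \in F(\Lambda')\Gamma^{m+1}(\Lambda') = F(\Lambda')\Gamma^{m+2}(\Lambda'). $$
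Iteration produces an arrow.
\end{proof}

\begin{rem}\label{rem:recover}
(1) Let $\Bbbk$ be a field. By Proposition \ref{prop:rep}(1) and Lemma \ref{lem:classical}, the finitary homogeneous group functors correspond to Harish-Chandra pairs $(F,L)$ in the usual sense, in which $F$ is any finitary homogeneous group functor and $L$ is a Lie superalgebra with $2$-operation \emph{of arbitrary dimension}. By \eqref{colim}, such a $G$ is a filtered colimit of finite superschemes if and only if $F$ is one of finite schemes. This case gives the equivalence of \cite[Section 3]{M}.

(2) Suppose that $F$ is a group scheme whose cotangent module at $1$ is finitely generated projective. Proposition \ref{prop:rep}(2) and Lemma \ref{lem:classical} then give the equivalences of \cite[Theorem 29]{M}, \cite{G}, \cite{MS1}, \cite{MS2} and \cite{MZ}, up to the sign convention for the bracket of odd elements discussed in \cite{MS2}.

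(3) Proposition \ref{prop:rep}(2) reduces representability to the even part, for all homogeneous group functors of finite odd dimension over a field. For the automorphism functor of a proper superscheme, representability was proved by Zubkov \cite{Z}.

(4) Over a field, the theorem applies to $\Aut(X)$ for every superscheme $X$. So the actions of $G$ on $X$, that is, the morphisms $G \to \Aut(X)$, are precisely the morphisms of pairs $\Phi(G) \to \Phi(\Aut(X))$.
\end{rem}

\subsection{}\label{subsec:ind}
Let $\Bbbk$ be a field. A \emph{bounded ind-superscheme} is a small directed union, along closed immersions, of quasi-compact superschemes in each of which the odd functions generate a nilpotent ideal. In the purely even case we speak of an \emph{ind-scheme}. No other finiteness is required. An arbitrary ind-superscheme, restricted to bounded superalgebras, is a bounded ind-superscheme, namely its completion along the even part.

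\begin{theorem}\label{thm:ind}
The functor $\Phi$ restricts to an equivalence from the category of bounded group ind-superschemes to the category of those pairs $(F,\g)$ in which $F$ is a group ind-scheme and
$$ \g_1 \simeq \Hom_{\mathrm{cont}}(W,-) $$
for a complete linearly topologized vector space $W$. The group ind-superscheme is ind-affine if and only if $F$ is.
\end{theorem}
\begin{proof}
The condition on $\g_1$ says that $\g_1 = \bigcup_i \Hom(W_i,-)$ for a small directed inverse system $(W_i)$ with surjective transition maps. (Here, as usual, a topological vector space is identified with such a strict pro-object, its system of discrete quotients; the proof applies to every strict pro-object.) Suppose $G = \bigcup_i X_i$, where each $X_i$ contains $1$. Then $F = \bigcup_i (X_i)_{\ev}$, and we may take for $W_i$ the odd cotangent space of $X_i$ at $1$. In the statement, therefore, \emph{$W$ is to be read as the strict pro-vector space $(W_i)$}; for a countable system this is the same as the complete space $\varprojlim W_i$.

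Conversely, let $(F,\g)$ be such a pair, and set $G = \Psi(F,\g)$. The $W_i$ form a sufficient class $\mathcal{W}$, and $\mathcal{I}_{\mathcal{W}}$ is small by Proposition \ref{prop:leading}(1). We may thus index \eqref{colim} by a small directed set. The group $F$ acts freely on $G$, and the functor of orbits is $Q = \varinjlim\SSp\Lambda$.

We claim that the inverse system $(\Lambda)$ satisfies the Mittag-Leffler condition. For odd $M$ we have
$$ \varinjlim\Hom(J_{\Lambda}/J_{\Lambda}^2, M) = Q(D(M)) \simeq \g_1(M). $$
So $(J_{\Lambda}/J_{\Lambda}^2) \simeq (W_i)$ as pro-objects, and $(\wedge^j(J_{\Lambda}/J_{\Lambda}^2)) \simeq (\wedge^jW_i)$ is Mittag-Leffler for every $j$. The condition passes to quotients and extensions \cite[Chap.~0, 13.2.1]{EGA}. Hence it holds for $(J_{\Lambda}^j/J_{\Lambda}^{j+1})$, and then for $(\Lambda/J_{\Lambda}^n)$, for all $j$ and $n$. Since each $J_{\Lambda}$ is nilpotent, the claim follows.

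Let $\Lambda^{\flat} \subset \Lambda$ be the stable image. These subalgebras form an isomorphic pro-object with surjective transition maps, so that $Q = \bigcup\SSp\Lambda^{\flat}$. Lift the tautological point of $Q(\Lambda^{\flat})$ to $G(\Lambda^{\flat})$. This identifies the inverse image of $\SSp\Lambda^{\flat}$ in $G$ with $F \times \SSp\Lambda^{\flat}$. The inclusion of one inverse image in a later one has the form $(f,\varphi) \mapsto (f\varphi(h),\varphi c)$, with $h \in F(\Lambda^{\flat})$ and $c$ surjective. So it is a closed immersion.

Write $F = \bigcup_l F_l$. By quasi-compactness, the inclusion just described takes each $F_l \times \SSp\Lambda^{\flat}$ into a product of the same kind. These products therefore exhibit $G$ as a bounded ind-superscheme. They are affine if the $F_l$ are.
\end{proof}

\section{Supergroupoids}\label{sec:groupoid}

Because Theorem \ref{thm:main} holds over all base rings, it extends to groupoids. For $G \in \mathsf{SGF}$ over $R$ and a map $R \to R'$, restriction to $R'$-superalgebras gives $G_{R'} \in \mathsf{SGF}$ over $R'$. By Lemma \ref{lem:tangent}(2), its pair is the restriction $\Phi(G)_{R'}$ of $\Phi(G)$ to $R'$-algebras and $R'$-supermodules.

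\begin{definition}\label{def:groupoid}
(1) A \emph{supergroupoid functor} is a functor $\mathcal{G}$ from superalgebras to groupoids such that $\mathcal{G}(B_0) \to \mathcal{G}(B)$ is bijective on objects. We require that for all objects $x,y \in \mathcal{G}(R)$, the functor $\Isom_{\mathcal{G}}(x,y)$ on $R$-superalgebras be homogeneous, and that $G_x = \Isom_{\mathcal{G}}(x,x)$ be odd-smooth over $R$.

(2) A \emph{groupoid pair} consists of a functor $\mathcal{F}$ from purely even algebras to groupoids, with all $\Isom_{\mathcal{F}}(x,y)$ homogeneous, and of a Harish-Chandra pair $(F_x,\g_x)$ over $R$ for each $x \in \mathcal{F}(R)$, where $F_x = \Isom_{\mathcal{F}}(x,x)$. For each map $R \to R'$ and each arrow $x_{R'} \to x'$ in $\mathcal{F}(R')$, it is equipped with a \emph{transport} isomorphism
$$ (F_x,\g_x)_{R'} \simeq (F_{x'},\g_{x'}) $$
extending conjugation by that arrow. Transports are compatible with composition, and the transport along $f \in F_x(R)$ acts on $\g_x$ by $\Ad f$. A \emph{morphism} is a morphism $v : \mathcal{F} \to \mathcal{F}'$ together with extensions of the maps $F_x \to F'_{v(x)}$ to morphisms of pairs, compatible with transports.
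\end{definition}

\begin{theorem}\label{thm:groupoid}
$\mathcal{G} \mapsto (\mathcal{G}_{\ev}, (\Lie G_x)_x)$ is an equivalence from the category of supergroupoid functors to the category of groupoid pairs.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:main} over every $R$. A groupoid pair is then the same as $\mathcal{F}$ together with objects $G_x \in \mathsf{SGF}$ such that $(G_x)_{\ev} = F_x$, and with compatible transports such that $f \in F_x(R)$ acts on $G_x$ by conjugation.

Given these data, let $\mathcal{G}(B)$ have the objects of $\mathcal{F}(B_0)$, and let its set of arrows from $x$ to $y$ be
\begin{equation}\label{arrows}
\Isom_{\mathcal{F}}(x,y)(B_0) \times^{F_x(B_0)} G_x(B).
\end{equation}
Define the composite by $[f',g'][f,g] = [f'f,\, (g')^f g]$, where $(g')^f \in G_x(B)$ is the transport of $g' \in G_y(B)$ along $f^{-1}$. The two conditions on transports make this well defined and associative. We obtain a groupoid, which is functorial in $B$ and in the data. For $x,y \in \mathcal{F}(R)$, \eqref{colim} shows that \eqref{arrows}, as a functor on $R$-superalgebras, is a filtered colimit of the functors $\Isom_{\mathcal{F}}(x,y) \times \SSp\Lambda$. Hence it is homogeneous. So $\mathcal{G}$ is a supergroupoid functor, and it gives back the data.

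Conversely, if the data come from $\mathcal{G}$, then $[f,g] \mapsto fg$ maps \eqref{arrows} to $\Isom_{\mathcal{G}}(x,y)(B)$, naturally and compatibly with composition. This map is clearly injective. It is surjective by Lemma \ref{lem:generation}, applied over $B_0$ to $Y = \Isom_{\mathcal{G}}(x,y)$.
\end{proof}

\begin{corollary}\label{cor:algebroid}
Let $O$ be a purely even algebra. Consider the bounded super-commutative Hopf superalgebroids $A$ over $O$ for which $W = (A^+/(A^+)^2)_1$ is a finitely generated projective $O$-module, where $A^+$ is the kernel of the counit. Under Theorem \ref{thm:groupoid} they correspond precisely to the groupoid pairs in which $\mathcal{F}$ is represented by a commutative Hopf algebroid $C$ over $O$, and $(\g_x)_1 \simeq \Hom_O(W,-)$ for such a module $W$, where $x \in \mathcal{F}(O)$ is the tautological object. As superalgebras, $A \simeq C \otimes_O \wedge_O(W)$.
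\end{corollary}
\begin{proof}
Given $A$, the group $G_x$ is defined by equating source and target. The equations are even elements of $A^+$, so the odd cotangent module of $G_x$ is $W$. Conversely, apply Proposition \ref{prop:rep}(2) to $G_x$ over $O$. Every object of $\mathcal{F}$ is a base change of $x$, so \eqref{arrows} shows that the arrows of $\mathcal{G}$ are represented by $C \otimes_O \wedge_O(W)$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

The first three examples show that no assumption of Theorem \ref{thm:main} can be dropped.

\begin{example}[Homogeneity]
The additive group functor $B \mapsto B_1^3$ is non-trivial. It vanishes on all purely even algebras and on all $D(M)$.
\end{example}

\begin{example}[Boundedness]
Let $W$ be an infinite-dimensional odd vector space. On the category of all superalgebras, consider the additive group $\SSp\wedge(W)$ and its subgroup $\bigcup_n\SSp\wedge_n(W)$. Both are ind-affine. They agree on bounded superalgebras, and so have the same pair. They are not isomorphic, since only the first is representable.
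\end{example}

\begin{example}[Odd-smoothness]
We use the module from Cartier's counterexample to the Poincar\'e--Birkhoff--Witt theorem \cite{Cartier}. Let
$$ \Bbbk = \mathbb{F}_2[a_1,a_2,a_3]/(a_1^2,a_2^2,a_3^2), \qquad r = \sum_i a_ie_i, \qquad W = \Bbbk^3/\Bbbk r, $$
and set $z = \sum_{i<j}a_ia_j\, e_i \wedge e_j \in \wedge^2W$. If $z$ were zero, then $z = r \wedge \sum_i s_ie_i$ in $\wedge^2\Bbbk^3$. The coefficients $\lambda_i$ of $a_i$ in $s_i$ would then satisfy $\lambda_i + \lambda_j = 1$ for all $i<j$, which is impossible in $\mathbb{F}_2$. So $z \ne 0$. On the other hand $z$ is primitive in $\wedge(W)$, since $\sum_{i \ne j}a_ia_j\, e_i \otimes e_j = r \otimes r = 0$ in $W \otimes W$. Thus $\SSp(\wedge(W)/(z))$ is a proper subgroup of $\SSp\wedge(W)$, and the inclusion induces isomorphisms on even parts and on Lie functors.
\end{example}

The last example shows that the equivalence holds in cases where no product decomposition exists.

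\begin{example}\label{ex:nonsplit}
Let $\Bbbk = \mathbb{Z}$, and let
$$ V = \mathbb{Z}[\tfrac13]e_1 + \mathbb{Z}[\tfrac15]e_2 + \mathbb{Z}[\tfrac17](e_1+e_2) \subset \mathbb{Q}^2. $$
Let $L_0 \subset V \otimes V$ be generated by the elements $v \otimes v$. Make $L = L_0 \oplus V$ a Lie superalgebra in which $L_0$ is central and $v^{\langle 2 \rangle} = v \otimes v$. With the additive group $F(R) = R \otimes L_0$ acting trivially, this is a Harish-Chandra pair. Let $G$ be the corresponding finitary group functor. We claim that there is no left $F$-equivariant morphism $\rho : G \to F$. In particular, $G$ is not $F$-equivariantly a product $F \times Q$.

Suppose that $\rho$ exists; we may assume $\rho(1) = 0$. For an odd element $\theta$ and $v \in V$, let $e(\theta,v)$ be the point of $G$ given by $\theta \otimes v$. By naturality $\rho(e(\theta,v)) = 0$, and there is a map $b : V \times V \to L_0$ such that
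$$ \rho\big(e(\theta_1,v_1)\,e(\theta_2,v_2)\,e(\theta_3,v_3)\big) = \sum_{i<j}\theta_i\theta_j \otimes b(v_i,v_j). $$
Setting $\theta_1 = \theta_2$, or $\theta_2 = \theta_3$, shows that $b$ is biadditive. By \eqref{defq} and Lemma \ref{lem:classical}, $b(v,v) = -v \otimes v$. So $-b$ retracts $V \otimes V$ onto $L_0$, and $V \otimes V \to \wedge^2V$ has a section.

Let $t = \sum t_{ij}\,e_i \otimes e_j$ be the image of $e_1 \wedge e_2$ under this section. Then $t_{12} - t_{21} = 1$, and $t$ is divisible in $V \otimes V$ by all powers of $3$, $5$ and $7$. The linear forms $e_2^*$, $e_1^*$ and $e_1^* - e_2^*$ map $V$ into $\mathbb{Z}_{(3)}$, $\mathbb{Z}_{(5)}$ and $\mathbb{Z}_{(7)}$, respectively. So their tensor squares annihilate $t$. Hence $t_{11} = t_{22} = t_{12} + t_{21} = 0$, and $t_{12} = \frac12$. This contradicts $t_{12} \in \mathbb{Z}[\frac{1}{105}]$.
\end{example}

\end{document}
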